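\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\def\ten{\otimes}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\Cx{\mathbb{C}}
\def\bF{\mathbb{F}}
\def\Gm{\mathbb{G}_m}
\def\HH{\mathrm{H}}
\def\Sy{\mathrm{S}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\g{\mathfrak{g}}
\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}
\def\fu{\mathfrak{u}}
\def\fz{\mathfrak{z}}
\def\fS{\mathfrak{S}}
\def\Rel{\mathcal{R}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\ddef{\mathrm{Def}}
\def\gr{\mathrm{gr}\,}
\def\tr{\mathrm{tr}}
\def\ini{\mathrm{in}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}
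\title{The cones arising in the deformation theory of fundamental groups of smooth varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In \cite{GM}, Goldman and Millson showed that a bounded representation of the fundamental group of a compact K\"ahler manifold, with values in any linear algebraic group, has a quadratic cone as its deformation space. For smooth varieties which are not proper, and representations with finite image, equations of degree at most four suffice. This is due to Kapovich and Millson (\cite{KM}) over $\Cx$, building on \cite{Morgan}, and to Pridham (\cite{Pr1}, \cite{Pr2}) in finite characteristic. Lef\`evre has since given a criterion for quadraticity (\cite{Lef1}) and extended the Hodge-theoretic description to other representations (\cite{Lef2}).

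All of these are necessary conditions, obtained from weights. They leave open the question of which singularities actually occur, and hence whether weights are the only obstruction. The purpose of this paper is to answer that question for cones, meaning singularities defined by homogeneous equations. These include the hull of every representation with finite image whose tangent space is pure.

Say that a cone occurs for $X$ if, up to smooth factors, it is the hull of a representation of $\pi_1(X)$ with finite image. The answer is then as follows.
\begin{enumerate}
\item In every characteristic, a cone occurs for a smooth proper variety if and only if it is defined by quadrics (Theorems \ref{cxproper} and \ref{pproper}).
\item A cone occurs for a smooth complex variety if and only if its coordinates can be chosen and divided into two sets so that it is defined by bihomogeneous forms of degree at most two in each set (Theorem \ref{cxthm}).
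\item In odd characteristic, a cone occurs for a smooth variety if and only if it is defined by forms of degree at most four (Theorem \ref{pthm}).
\end{enumerate}
In each case one variety and one finite quotient of its fundamental group account for all the cones, with only the target group varying. Thus for cones the bound of \cite{Pr1} has an exact converse in odd characteristic, but not over $\Cx$. The cone over a smooth plane cubic or quartic occurs in every odd characteristic, and never in characteristic zero. I do not classify the inhomogeneous singularities, and quartic equations in characteristic $2$ are left open.

In Section \ref{general}, I deduce the necessary conditions from the known weight restrictions. The converse is then reduced to finding a variety with a finite group of automorphisms acting essentially irreducibly on $\HH^1$, whose Malcev Lie algebra has minimal relations of each permitted degree. The relations come from triangles of divisors on abelian varieties. These are open analogues of the fibres of sum maps to elliptic curves studied in \cite{DPS}, and the cubic relations are of the kind found in \cite{Bez} for configuration spaces.

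Section \ref{top} treats complex varieties and Section \ref{alg} finite characteristic. The main difficulty in the latter is to make the group irreducible on $\HH^1$ while keeping the classes of the divisors linearly independent. The construction starts from the supersingular curve $y^2=x^p-x$, whose automorphisms were used in \cite{ESS} to obstruct lifting to characteristic zero.

\section{Representations with Finite Image}\label{general}

The base field $k$ will be $\Cx$ or $\bar{\bF}_p$, and the coefficient field $\Lambda$ will correspondingly be $\Cx$ or $\bar{\Q}_l$, with $l\ne p$. Varieties are connected. Fundamental groups are topological in the first case and \'etale in the second, when representations are required to be continuous. Homology and cohomology have coefficients in $\Lambda$. We fix a generator of $\Z_l(1)$ and omit Tate twists.

Given a linear algebraic group $G$ over $\Lambda$ with Lie algebra $\g$, and $\rho_0:\pi_1(X)\to G(\Lambda)$, let $\ddef_{\rho_0}(A)$ be the set of lifts of $\rho_0$ to $G(A)$, modulo conjugation by $\exp(\g\ten\m_A)$. Here $A$ is an Artinian local $\Lambda$-algebra with residue field $\Lambda$.

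\begin{definition}
A \emph{cone} is a ring $\Lambda[[x_1,\ldots,x_n]]/(I)$, where $I\subset\Lambda[x_1,\ldots,x_n]$ is a homogeneous ideal contained in $(x_1,\ldots,x_n)^2$. It \emph{occurs} for a variety $X$ if there is a representation $\rho_0:\pi_1(X)\to G(\Lambda)$ with finite image, for some $G$, such that the hull $S$ of $\ddef_{\rho_0}$ satisfies
$$
S[[s_1,\ldots,s_a]]\cong \Lambda[[x_1,\ldots,x_n,t_1,\ldots,t_b]]/(I)
$$
for some $a,b\ge 0$.
\end{definition}

\subsection{Structure of the hull}

Write $\fu(Y)$ for the Malcev Lie algebra of $\pi_1(Y)$ over $\Lambda$. Let $T=\Gm^2$ if $k=\Cx$, and $T=\Gm$ if $k=\bar{\bF}_p$. We will use the following results, which come from \cite{Morgan} \S 9 over $\Cx$, and from \cite{Weil2} and \cite{Pr2} \S 2 (with constant coefficients) in finite characteristic. Signs are chosen so that homology has positive degrees.

\begin{theorem}\label{known}
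Let $Y$ be smooth, and $\fu=\fu(Y)$. The natural maps $\HH^i(\fu)\to\HH^i(Y)$ respect cup products, and are bijective for $i=1$ and injective for $i=2$. There is an action of $T$ on $\fu$ inducing on $\HH_1(Y)$ the functorial decomposition by Hodge types, respectively by Frobenius weights. Moreover:
\begin{enumerate}
\item if $k=\Cx$, then $\HH_1(\fu)$ has degrees among $(1,0),(0,1),(1,1)$, and $\HH_2(\fu)$ has degrees $(a,b)$ with $a,b\le 2$;
\item if $k=\bar{\bF}_p$, then $\HH_1(\fu)$ has degrees among $1,2$, and $\HH_2(\fu)$ has degrees at most $4$;
\item if $Y$ is proper, then $\HH_i(\fu)$ has total degree $i$, for $i=1,2$.
\end{enumerate}
\end{theorem}

The next lemma is standard (compare \cite{KM} and \cite{Pr2}).

\begin{lemma}\label{hull}
Let $Y\to X$ be a finite \'etale Galois cover of smooth varieties, with group $R$. Then $R\times T$ acts on $\fu=\fu(Y)$, inducing the natural action on $\HH_1(Y)$, with the degrees of $T$ as in Theorem \ref{known}. If $\rho_0:\pi_1(X)\to G(\Lambda)$ factors through $R$, then
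$$
A\mapsto \Hom_R(\fu,\g\ten\m_A),
$$
the functor of equivariant Lie algebra homomorphisms, is a hull for $\ddef_{\rho_0}$.
\begin{proof}
In characteristic zero, an extension of a reductive group by a pro-unipotent group splits, and any two splittings are conjugate (\cite{HM}). Pushing $\pi_1(X)$ out along $\pi_1(Y)\to\exp(\fu)$ therefore gives a group $\exp(\fu)\rtimes R$.

Any lift of $\rho_0$ to $G(A)$ maps $\pi_1(Y)$ into $\exp(\g\ten\m_A)$, so extends uniquely to $\exp(\fu)\rtimes R$. After conjugation, it agrees with $\rho_0$ on $R$. Hence
$$
\ddef_{\rho_0}(A)=\Hom_R(\fu,\g\ten\m_A)/\exp(\g^R\ten\m_A).
$$
The group functor on the right is smooth and acts trivially on the tangent space. The quotient map is thus smooth, and bijective on tangent spaces.

The actions of $R$ and $T$ commute on $\HH_1(Y)$. The pairs consisting of an automorphism of $\fu$ and an element of $R\times T$ with the same effect on $\HH_1(Y)$ therefore form an extension of $R\times T$ by a pro-unipotent group. Choose a splitting. Its restrictions to $R$ and to $T$ are each conjugate to the given actions, and we may conjugate it to agree with the given action of $R$.
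\end{proof}
\end{lemma}

Write $H=\HH_1(Y)$, and let $L$ be the free Lie algebra on $H$. An equivariant section of $\fu\to H$ identifies $\fu$ with the completion of $L/J$, for an $R\times T$-stable ideal $J\subset[L,L]$. The space of minimal relations is
$$
\Rel=\Rel(Y):=J/[L,J]=\HH_2(L/J).
$$

If $H$ is pure of weight one, then total degree is bracket length. In that case $L/J$ is the graded Lie algebra $\gr\fu$ of the lower central series, with its natural $R$-action. We then write $\Rel_d$ for the part of $\Rel$ of bracket length $d$. By Theorem \ref{known},
\begin{equation}\label{cup}
\Rel_2^{\vee}\cong \mathrm{Im}\bigl({\textstyle\bigwedge^2}\HH^1(Y)\to\HH^2(Y)\bigr).
\end{equation}

\begin{definition}
A homogeneous ideal is \emph{biquadratic} if, after a linear change of variables, the variables can be divided into two sets so that the ideal is generated by bihomogeneous forms of bidegrees $(a,b)$ with $a,b\le 2$.
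\end{definition}

\begin{proposition}\label{necessary}
Suppose that the cone defined by $I$ occurs for a smooth variety $X$. Then $I$ is generated in degrees at most $4$. If $X$ is proper, $I$ is generated by quadrics. If $k=\Cx$, then $I$ is biquadratic.
\begin{proof}
By Lemma \ref{hull}, the hull is $\Lambda[[z]]/\fa$, where the $z$ are $T$-homogeneous coordinates on the space of equivariant linear maps $H\to\g$. The ideal $\fa\subset(z)^2$ is generated by $T$-homogeneous polynomials whose $T$-degrees occur in $\Rel$. Include the variables $s_i$ among the $z$, giving them degree $(1,0)$ or $1$. The given isomorphism then lifts to an isomorphism $\Lambda[[z]]\cong\Lambda[[x,t]]$ carrying $\fa$ to $(I)$. Its linear part carries the ideal $\ini(\fa)$ of initial forms to $I\Lambda[x,t]$. In particular, $\fa$ and $\ini(\fa)$ have the same minimal number of generators.

Choose minimal generators of $\ini(\fa)$ which are homogeneous both for $T$ and in the ordinary sense, and lift them to $T$-homogeneous elements of $\fa$. The lifts generate $\fa$, so they generate it minimally, and their $T$-degrees must occur in $\Rel$. Every variable has total $T$-degree at least $1$, which proves the first two statements.

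Now let $k=\Cx$. Put the variables of types $(1,0)$ and $(1,1)$ in the first set, and those of type $(0,1)$ in the second. A monomial of degrees $a,b,c$ in the variables of types $(1,0),(0,1),(1,1)$ has ordinary degree $a+b+c$ and $T$-degree $(a+c,b+c)$. These determine its bidegree $(a+c,b)$, so our generators show that $\ini(\fa)=I\Lambda[x,t]$ is biquadratic.

To remove the variables $t$, consider the vector space of translations preserving $\ini(\fa)$, and let $F$ be the space of linear forms vanishing on it. Then $F$ is $T$-stable and lies in the span of the $x_i$, and $\ini(\fa)$ is extended from $\Sy(F)$. We may therefore take the generators above in $\Sy(F)$, and assign the remaining $x$-coordinates to either set.
\end{proof}
\end{proposition}

\subsection{Realising cones}

Let a finite group $R$ act, not necessarily freely, on a smooth quasi-projective variety $Y$. By \cite{Serre} Proposition 15, there is a simply connected smooth projective surface $Z$ on which $R$ acts freely. Set
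$$
X(Y,R):=(Y\times Z)/R.
$$
This is smooth, and projective if $Y$ is. Since $\pi_1(Y\times Z)=\pi_1(Y)$, Lemma \ref{hull} applies to it with $\fu=\fu(Y)$.

We make the following assumptions:
\begin{enumerate}
\item[(A1)] $H$ is pure of weight one, and some element of $R$ acts on it as $-1$;
\item[(A2)] the $T$-eigenspaces $H^{(1)},\ldots,H^{(r)}$ of $H$ are pairwise non-isomorphic irreducible representations of $R$.
\end{enumerate}
Here $r=2$ if $k=\Cx$, and $r=1$ otherwise. Both $L$ and $J$ are graded by $\delta\in\N^r$, and we write $|\delta|$ for the total degree.

\begin{definition}
A degree $\delta$ is \emph{available} if either $|\delta|\le 3$ and $\Rel_{\delta}\ne 0$, or $|\delta|=4$ and $\Rel_{\delta}$ has an irreducible $R$-constituent which does not appear in $\Rel_2$.
\end{definition}

\begin{theorem}\label{criterion}
Assume {\rm (A1)} and {\rm (A2)}. Let $V=V_1\oplus\cdots\oplus V_r$ be a finite-dimensional vector space, and $I\subset \Sy(V^{\vee})$ an ideal generated by multihomogeneous forms of available degrees. Then the cone defined by $I$ occurs for $X(Y,R)$, for a representation with image $R$.
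\begin{proof}
Let $\tilde{L}=L/[L,J]$, which contains $\Rel$ in its centre. Put $\Sy^{\delta}V=\bigotimes_i\Sy^{\delta_i}V_i$. This is dual to the space of forms of degree $\delta$, and we normalise the pairing so that $\langle f,x^{\delta}\rangle=f(x)$ for $x\in V$. Consider the graded nilpotent Lie algebra
$$
\fc=\bigoplus_{|\delta|\le 4}\tilde{L}_{\delta}\ten\Sy^{\delta}V,
\qquad [u\ten v,u'\ten v']=[u,u']\ten vv',
$$
in which brackets of total degree greater than $4$ vanish. The group $R$ acts through $\tilde{L}$.

Let $\fz\subset\fc$ be the sum of the spaces $\Rel_{\delta}\ten I_{\delta}^{\perp}$ and of all irreducible subrepresentations of $\fc_4$ which appear in $\Rel_2$. This is a central $R$-stable graded subspace. Define
$$
\n=\fc/\fz,\qquad G=\exp(\n)\rtimes R,
$$
and let $\rho_0$ be the composition $\pi_1(X(Y,R))\to R\subset G(\Lambda)$.

By (A1), there are no non-zero equivariant maps from $H$ to $\n_2$ or $\n_4$. By (A2), the equivariant maps $H\to\n_1$ are given by $h\mapsto h\ten x_i$ on $H^{(i)}$, for $x=(x_i)\in V$. Thus the space of equivariant linear maps $H\to\n$ is $V\oplus V'$, where $V'$ is the space of equivariant maps $H\to\n_3$.

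Take $(x,x')\in(V\oplus V')\ten\m_A$, and let $\psi:L\to\n\ten\m_A$ be the induced homomorphism. For $u\in J_{\delta}$,
$$
\psi(u)=u\ten x^{\delta}+(\text{terms involving }x').
$$
The terms involving $x'$ have total degree at least $|\delta|+2$, so they vanish unless $|\delta|=2$. In that case they define an equivariant map from a subrepresentation of $J_2=\Rel_2$ to $\n_4\ten\m_A$. This is zero by the choice of $\fz$.

Hence $\psi(J)=0$ if and only if $\Rel_{\delta}\ten x^{\delta}\subset\fz\ten A$ for all $\delta$ with $|\delta|\le4$. If $\delta$ is not available, this condition is vacuous. If $\delta$ is available, it says that $x^{\delta}\in I_{\delta}^{\perp}\ten A$, or equivalently that $f(x)=0$ for all $f\in I_{\delta}$. By Lemma \ref{hull}, the hull is
$$
\Lambda[[V^{\vee}\oplus V'^{\vee}]]/(I),
$$
as required.
\end{proof}
\end{theorem}

\subsection{Triangles of divisors}\label{triangles}

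Let $B$ be an abelian variety, $E$ an elliptic curve, and $c\in E(k)$ a point with $2c=0$. Let $v_1,\ldots,v_m:B\to E$ be smooth homomorphisms with connected kernels, and assume that the classes
$$
\omega_j:=v_j^*[c]\in\HH^2(B)
$$
are linearly independent. Define
$$
\bar{Y}=\{(z_1,z_2,z_3)\in B^3: z_1+z_2+z_3=0\},\qquad \phi_{ji}(z)=v_j(z_i),
$$
and
$$
D_{ji}=\phi_{ji}^{-1}(c),\qquad Y=\bar{Y}-\bigcup_{j,i}D_{ji}.
$$

We have $\HH^1(\bar{Y})=\HH^1(B)\ten P$, where $P$ is spanned by $\alpha_1,\alpha_2,\alpha_3$ subject to $\sum\alpha_i=0$. Hence
\begin{equation}\label{h2}
\HH^2(\bar{Y})=\bigl({\textstyle\bigwedge^2}\HH^1(B)\ten\Sy^2P\bigr)\oplus\bigl(\Sy^2\HH^1(B)\ten{\textstyle\bigwedge^2}P\bigr),
\end{equation}
and $[D_{ji}]=\omega_j\ten\alpha_i^2$. Since the $\alpha_i^2$ form a basis of $\Sy^2P$, these classes are linearly independent. The localisation sequence
$$
0\to\HH^1(\bar{Y})\to\HH^1(Y)\to\bigoplus_{j,i}\Lambda\to\HH^2(\bar{Y})\to\HH^2(Y)
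$$
shows that $H=\HH_1(\bar{Y})$ is pure of weight one. Together with (\ref{cup}), it gives
\begin{equation}\label{rel2}
\Rel_2^{\vee}=\HH^2(\bar{Y})/\langle[D_{ji}]\rangle.
\end{equation}

By a meridian of $D_{ji}$ we mean a small loop around it, or in finite characteristic the chosen generator of its pro-$l$ tame inertia group. A meridian vanishes in $H$, so defines an element $w_{ji}\in\mathrm{gr}_2\,\fu$, independent of base paths.

\begin{lemma}\label{commute}
In $\gr\fu$, we have $[h,w_{ji}]=0$ for all $h$ in the kernel of $\phi_{ji*}:H\to\HH_1(E)$. If $c\ne0$, then also $[w_{j1},w_{j2}]=0$.
\begin{proof}
The kernel in question is $\HH_1(D_{ji})$, since $D_{ji}$ is a translate of the abelian subvariety $\ker\phi_{ji}$. Over $\Cx$, the meridian is central in the fundamental group of the normal circle bundle of a dense open subset of $D_{ji}$. In finite characteristic, tame inertia is central in the decomposition group of $D_{ji}$ modulo wild inertia, since $k$ is algebraically closed. In both cases the group concerned surjects onto $\pi_1(D_{ji})$, which gives the first relation.

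Projection to $(z_1,z_2)$ identifies $\bar{Y}$ with $B^2$, so $D_{j1}$ and $D_{j2}$ meet transversally in the irreducible variety $v_j^{-1}(c)^2$. On this intersection, $z_1$ and $z_2$ range over $v_j^{-1}(c)$, while $z_3$ ranges over $v_j^{-1}(0)$. As the $\omega_j$ are independent and $c\ne 0$, no other $D_{j'i}$ contains it. The local fundamental group of $Y$ at a general point of the intersection is therefore $\Z^2$, or has pro-$l$ completion $\Z_l^2$ by Abhyankar's Lemma (\cite{SGA1} XIII \S5). It is generated by the two meridians.
\end{proof}
\end{lemma}

Thus $h\wedge w_{ji}$ and $w_{j1}\wedge w_{j2}$ are Chevalley--Eilenberg cycles, and define classes in $\Rel=\HH_2(\gr\fu)$.

\begin{proposition}\label{relations}
The space $\Rel_3$ is non-zero. If $c\ne0$, the classes of
$$
w_{j1}\wedge w_{j2},\qquad 1\le j\le m,
$$
are linearly independent in $\Rel_4$. If also $k=\Cx$, then $\Rel_{(2,1)}$, $\Rel_{(1,2)}$ and $\Rel_{(2,2)}$ are all non-zero.
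\begin{proof}
The Lie algebra $\gr\fu(E-c)$ is free on $\HH_1(E)$, and its part of degree $2$ is spanned by the meridian of $c$. In finite characteristic this follows from \cite{SGA1} XIII 2.12. Take a basis $a,b$ of $\HH^1(E)$. A free Lie algebra has no second cohomology, so there are $1$-cochains $e$ of degree $2$ and $s,t$ of degree $3$ with
$$
de=ab,\qquad ds=ae,\qquad dt=be.
$$
Rescaling $a$, we may assume that $e$ takes the value $1$ on the meridian.

Fix $j$, and pull these cochains back along $\phi_{ji}:Y\to E-c$. This gives cochains $a_i,b_i,e_i,s_i,t_i$ on $\gr\fu$, with $i$ read modulo $3$. We have
$$
\sum_i a_i=\sum_i b_i=0.
$$
Moreover $e_i(w_{j'i'})$ is $1$ if $(j',i')=(j,i)$, because $\phi_{ji}$ is smooth. It is $0$ otherwise, because the map to $E-c$ then extends across the generic point of $D_{j'i'}$.

Consider the $2$-cochain $\theta=\sum_i a_{i+1}e_i$. Since $a_ia_{i+1}=a_1a_2$ for every $i$,
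$$
d\theta=\sum_i a_ia_{i+1}b_i=a_1a_2\sum_i b_i=0.
$$
There exists $h\in\ker\phi_{j1*}$ with $a_2(h)\ne0$, and $\theta(h\wedge w_{j1})=a_2(h)$. Hence $\Rel_3\ne0$.

Next, observe that
$$
a_{i-1}b_{i-1}-a_{i+1}b_{i+1}=b_{i-1}a_i+a_{i+1}b_i.
$$
Therefore
\begin{eqnarray*}
d\sum_i e_ie_{i+1}&=&\sum_i(a_{i-1}b_{i-1}-a_{i+1}b_{i+1})e_i\\
&=&\sum_i(b_{i-1}\,ds_i+a_{i+1}\,dt_i),
\end{eqnarray*}
so that
$$
\Omega=\sum_i(e_ie_{i+1}+b_{i-1}s_i+a_{i+1}t_i)
$$
is a cocycle. Its value on $w_{j'1}\wedge w_{j'2}$ is $1$ if $j'=j$, and $0$ otherwise. This proves linear independence.

Over $\Cx$, take $a,b$ of types $(1,0),(0,1)$. Then $\theta$ has bidegree $(2,1)$ and $\Omega$ has bidegree $(2,2)$. The argument for $\theta$ applies equally to $\sum_i b_{i+1}e_i$, of bidegree $(1,2)$.
\end{proof}
\end{proposition}

\section{Cones for the Topological Fundamental Group}\label{top}

Let $k=\Cx$. In Section \ref{triangles}, take
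$$
B=E=\Cx/\Z[\sqrt{-1}],\qquad m=1,\qquad v_1=\mathrm{id},\qquad c=(1+\sqrt{-1})/2.
$$
The point $c$ is fixed by $\mu_4$, so $W:=\mu_4\times\fS_3$ acts on $\bar{Y}$ and on $Y$. The two Hodge components of $\HH_1(\bar{Y})$ are irreducible under $\fS_3$, and $\mu_4$ acts on them by its two faithful characters.

\subsection{Proper varieties}

\begin{theorem}\label{cxproper}
A cone occurs for some smooth proper complex variety if and only if its ideal is generated by quadrics. All such cones occur for $X(\bar{Y},W)$.
\begin{proof}
Necessity is Proposition \ref{necessary}. The pair $(\bar{Y},W)$ satisfies (A1) and (A2). Since $\fu(\bar{Y})$ is abelian, $\Rel_{(2,0)}=\bigwedge^2H^{(1)}\ne0$. Now apply Theorem \ref{criterion} with $V_2=0$.
\end{proof}
\end{theorem}

\subsection{Smooth varieties}

To make the bidegree $(2,2)$ available, we must first remove one quadratic relation from $Y$. By (\ref{h2}),
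$$
\HH^2(\bar{Y})=\langle[D_{11}],[D_{12}],[D_{13}]\rangle\oplus\Cx\kappa\oplus\HH^{2,0}\oplus\HH^{0,2}.
$$
Here $\Cx\kappa$ is the isotypic component on which $W$ acts by the sign character of $\fS_3$. This line is rational and of type $(1,1)$, so we may take $\kappa$ to be the Chern class of a $\Gm$-torsor $\mathcal{M}$ on $\bar{Y}$.

The group $W$ acts on the $\Gm^W$-torsor $\prod_{g\in W}g^*\mathcal{M}$. It therefore acts on the pushout of this torsor along
$$
\Gm^W\to\Gm,\qquad (\lambda_g)\mapsto\prod_g\lambda_g^{\mathrm{sgn}(g)}.
$$
The pushout has Chern class $|W|\kappa$. Let $Y'$ be its restriction to $Y$.

Since $\kappa$ is non-zero in $\HH^2(Y)$, the Gysin sequence gives
$$
\HH^1(Y')=\HH^1(Y),\qquad \Rel_2(Y')^{\vee}=\HH^{2,0}(\bar{Y})\oplus\HH^{0,2}(\bar{Y}).
$$
Lemma \ref{commute} and Proposition \ref{relations} hold for $Y'$ with the same proofs. We replace each $D_{1i}$ by its preimage in the torsor, whose fundamental group surjects onto $\pi_1(D_{1i})$.

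\begin{theorem}\label{cxthm}
A cone occurs for some smooth complex variety if and only if its ideal is biquadratic. All such cones occur for $X(Y'\times Y',R)$, where $R=W^2\rtimes\fS_2$.
\begin{proof}
Necessity is Proposition \ref{necessary}. Each Hodge component of $\HH_1(Y'\times Y')$ is a sum of two inequivalent irreducible representations of $W^2$, interchanged by $\fS_2$, so is irreducible under $R$. The diagonal $\mu_4$ distinguishes the two components and contains $-1$. Thus (A1) and (A2) hold.

By the K\"unneth formula,
$$
\Rel(Y'\times Y')=\Rel(Y')\oplus\Rel(Y')\oplus\bigl(\HH_1(Y')\ten\HH_1(Y')\bigr).
$$
The last summand makes $(2,0)$, $(1,1)$ and $(0,2)$ available. Proposition \ref{relations} does the same for $(2,1)$ and $(1,2)$, and shows that $\Rel_{(2,2)}\ne0$.

The subgroup $\mu_4^2$ acts trivially on $\Rel_{(2,2)}$. It has no invariants in $\Rel_2$, since a generator of $\mu_4$ acts as $-1$ on $\Rel_2(Y')$, and without fixed vectors on $\HH_1(Y')$. Hence $(2,2)$ is available too, and Theorem \ref{criterion} applies.
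\end{proof}
\end{theorem}

\section{Cones for the Algebraic Fundamental Group}\label{alg}

Let $k=\bar{\bF}_p$. Assumption (A2) now requires the whole of $\HH^1$ to be irreducible, which the Hodge decomposition forbids over $\Cx$.

\subsection{Supersingular abelian varieties}

\begin{lemma}\label{roquette}
There is an abelian variety $B_0$ with an action of a finite group $Q$, containing an element acting as $-1$, such that $U:=\HH^1(B_0)$ is irreducible. Moreover, $(\bigwedge^2U)^Q\ne0$, and $B_0$ is isogenous to a power of a supersingular elliptic curve $E_0$.
\begin{proof}
If $p=2$, take the elliptic curve $y^2+y=x^3$ with its quaternion group of automorphisms of order $8$. If $p$ is odd, take the Jacobian of $y^2=x^p-x$, and the group of automorphisms
$$
(x,y)\mapsto(a^2x+b,ay),\qquad a^2\in\bF_p^*,\quad b\in\bF_p.
$$
Then $\dim U=p-1$. The quotient of the curve by the translations $\bF_p$ is rational, so these have no invariants in $U$. Their $p-1$ non-trivial characters are permuted transitively by $Q$. Each therefore appears once, and $U$ is irreducible.

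Averaging a polarisation gives a non-zero invariant in $\bigwedge^2U$. By Burnside's Theorem, $\End(B_0)\ten\Q$ has dimension $(\dim U)^2$, so the last statement is \cite{Tate} Theorem 2(d).
\end{proof}
\end{lemma}

\begin{theorem}\label{pproper}
A cone occurs for some smooth proper variety over $\bar{\bF}_p$ if and only if its ideal is generated by quadrics. All such cones occur for $X(B_0,Q)$.
\begin{proof}
Combine Proposition \ref{necessary} and Theorem \ref{criterion}, noting that $\Rel_2(B_0)=\bigwedge^2U^{\vee}\ne0$.
\end{proof}
\end{theorem}

For open varieties we need an orbit of maps to an elliptic curve whose divisor classes are independent. We obtain one by enlarging $B_0$ and $Q$. The idea of using the orbit of a general vector under a Heisenberg group is borrowed from the theory of informationally complete measurements (\cite{DAr}). The additional point here is that the vector must be fixed by $Q$.

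\begin{proposition}\label{orbit}
There exist an abelian variety $B$, a finite group $R_1$ acting on it, and a smooth homomorphism $v:B\to E$ to an elliptic curve, with connected kernel, such that:
\begin{enumerate}
\item $R_1$ acts irreducibly on $\HH^1(B)$, and contains an element acting as $-1$;
\item if $\{\pm v_1,\ldots,\pm v_m\}$ is the $R_1$-orbit of $v$, the classes $v_j^*[0]\in\HH^2(B)$ are linearly independent.
\end{enumerate}
\begin{proof}
Choose a multiple $n$ of $|Q|$ with
$$
2^{n/2}>|Q|^2(\dim U)^2,
$$
and let $Q$ act on $M=(\Z^2)^{\ten n}$ by permuting the factors freely. Let $\Sigma$ be the set of the $4^n$ tensor products of $n$ matrices taken from
$$
\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
Then $K=\pm\Sigma$ is a group of orthogonal matrices, and $Q$ permutes $\Sigma$ by conjugation. The set $\Sigma$ is a basis of $\End(M_{\Lambda})$, with $\tr(\sigma^{-1}\sigma')=0$ for $\sigma\ne\sigma'$. It consists of eigenvectors for conjugation by $K$, and each character of the abelian group $K/\{\pm1\}$ appears once.

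Put $B=B_0\ten_{\Z}M$ and $R_1=K\rtimes Q$, with $Q$ acting diagonally. Identifying $M$ with its dual, we have $\HH^1(B)=U\ten M$. Since $K$ spans $\End(M_{\Lambda})$, every $K$-stable subspace has the form $U'\ten M$. This proves (1).

Identify $M\ten M$ with $\End(M)$. The $K$-eigenspaces of $\HH^2(B)$ are then given by
$$
{\textstyle\bigwedge^2}(U\ten M)=\bigoplus_{\sigma\in\Sigma}U_{\sigma}\ten\sigma,
$$
where $U_{\sigma}=\bigwedge^2U$ if $\sigma$ is symmetric, and $U_{\sigma}=\Sy^2U$ if $\sigma$ is skew. Let $\epsilon_{\sigma}$ be the natural projector of $U\ten U$ onto $U_{\sigma}$, and $\pi_{\sigma}$ that of $(U\ten M)^{\ten2}$ onto $U_{\sigma}\ten\sigma$. Let $\Pi=|Q|^{-1}\sum_{g\in Q}g$, acting on $U\ten M$. We claim that $\pi_{\sigma}\circ(\Pi\ten\Pi)\ne0$ for every $\sigma$.

The trace of this operator is
\begin{equation}\label{trace}
\frac{1}{|Q|^2}\sum_{g,h\in Q}\tr\bigl(\epsilon_{\sigma}\circ(g\ten h)\,\big|\,U\ten U\bigr)\cdot2^{-n}\,\tr\bigl(\sigma^{-1}g\sigma h^{-1}\,\big|\,M\bigr).
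\end{equation}
All the terms lie in a cyclotomic field, which we embed in $\Cx$. The first factor has absolute value at most $(\dim U)^2$.

If $g\ne h$, then $\sigma^{-1}g\sigma h^{-1}$ is an element of $K$ multiplied by $gh^{-1}$, which has at most $n/2$ cycles on the tensor factors. Its trace is, up to sign, a product over these cycles of traces of $2\times2$ signed permutation matrices. It therefore has absolute value at most $2^{n/2}$. The total contribution of such terms to (\ref{trace}) is thus at most $(\dim U)^22^{-n/2}<|Q|^{-2}$ in absolute value.

If $g=h$, the term vanishes unless $g$ lies in the stabiliser $Q_{\sigma}$ of $\sigma$. These terms contribute
$$
\frac{|Q_{\sigma}|}{|Q|^2}\dim U_{\sigma}^{Q_{\sigma}},
$$
so it suffices to show that $U_{\sigma}^{Q_{\sigma}}\ne0$. For symmetric $\sigma$ this follows from Lemma \ref{roquette}. If $\sigma$ is skew, it has an odd number of skew factors. These are permuted freely by $Q_{\sigma}$, which must then have odd order. Squaring is therefore a bijection of $Q_{\sigma}$, and
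$$
\dim(\Sy^2U)^{Q_{\sigma}}-\dim({\textstyle\bigwedge^2}U)^{Q_{\sigma}}
=\frac{1}{|Q_{\sigma}|}\sum_{g\in Q_{\sigma}}\tr(g^2\,|\,U)=\dim U^{Q_{\sigma}}\ge0.
$$
Hence $(\Sy^2U)^{Q_{\sigma}}\ne0$, proving the claim.

It follows that the pairs $(a,b)$ of elements of $\HH^1(B)^Q$ with $\pi_{\sigma}(a\wedge b)\ne0$ for all $\sigma$ form a non-empty Zariski open set. Now $B$ is isogenous to a power of $E_0$, and $\End(E_0)$ has rank $4$, so
$$
\Hom(B,E_0)^Q\ten\Lambda=\Hom(\HH^1(E_0),\HH^1(B)^Q).
$$
The lattice $\Hom(B,E_0)^Q$ is Zariski dense in this space. We thus obtain a $Q$-invariant homomorphism $v_0:B\to E_0$ for which $v_0^*[0]$ has a non-zero component in every $K$-eigenspace. The $4^n$ translates of this class under $K/\{\pm1\}$ are then linearly independent.

Finally, let $v:B\to E$ be the quotient by the reduced identity component of $\ker v_0$. Then $v_0$ is the composition of $v$ with an isogeny, so $v$ is $Q$-invariant and $v^*[0]$ is a non-zero multiple of $v_0^*[0]$. The orbit of $v$ is $\{\pm v\circ\sigma:\sigma\in\Sigma\}$, which gives (2).
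\end{proof}
\end{proposition}

\subsection{Smooth varieties}

Apply the construction of Section \ref{triangles} to the maps $v_j$ of Proposition \ref{orbit}. Take $c$ to be a point of order $2$ if $p$ is odd, and $c=0$ if $p=2$. Since $c=-c$, the group $R_1$ permutes the divisors $v_j^{-1}(c)$. Therefore $R:=R_1\times\fS_3$ acts on $Y$.

\begin{theorem}\label{pthm}
Let $p$ be odd. A cone occurs for some smooth variety over $\bar{\bF}_p$ if and only if its ideal is generated by forms of degree at most four. All such cones occur for $X(Y,R)$.

If $p=2$, every cone defined by forms of degree at most three occurs for $X(Y,R)$.
\begin{proof}
Necessity is Proposition \ref{necessary}. The representation $\HH^1(Y)=\HH^1(B)\ten P$ of $R_1\times\fS_3$ is irreducible and pure of weight one, so (A1) and (A2) hold.

By (\ref{h2}) and (\ref{rel2}), $\Rel_2^{\vee}$ contains $\Sy^2\HH^1(B)\ten\bigwedge^2P$, so degree $2$ is available. Degree $3$ is available by Proposition \ref{relations}.

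Now let $p$ be odd. By Schur's Lemma, the $R_1$-invariants in $\HH^1(B)^{\ten2}$ have dimension at most one. They are thus spanned by the non-zero alternating tensor $\sum_j\omega_j$. It follows from (\ref{h2}) that
$$
\HH^2(\bar{Y})^{R_1}=\Bigl(\sum_j\omega_j\Bigr)\ten\Sy^2P.
$$
This lies in the span of the $[D_{ji}]$, so (\ref{rel2}) gives $\Rel_2^{R_1}=0$.

On the other hand, $R_1$ permutes the cycles $w_{j1}\wedge w_{j2}$. By Proposition \ref{relations}, their sum is a non-zero element of $\Rel_4^{R_1}$. Hence $\Rel_4$ has an irreducible constituent which does not appear in $\Rel_2$, and degree $4$ is available. Theorem \ref{criterion} completes the proof.
\end{proof}
\end{theorem}

\begin{corollary}
Let $f$ be a form of degree $d\ge2$ with an isolated critical point at the origin, such as $x^d$ or the equation of a smooth projective hypersurface. The cone defined by $f$ occurs for a smooth variety of a given odd characteristic if and only if $d\le4$. It occurs for a smooth complex variety if and only if $d=2$.
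\begin{proof}
A form of bidegree $(2,1)$, $(1,2)$ or $(2,2)$ vanishes to order two along one of the two coordinate subspaces, and both of these are non-zero. The result therefore follows from Theorems \ref{cxthm} and \ref{pthm}.
\end{proof}
\end{corollary}

\begin{corollary}
Consider the representations $\rho_0$ with finite image of fundamental groups of smooth varieties $X$, for which $\HH^1(X,\mathrm{ad}\,\rho_0)$ is pure. Up to smooth factors, their hulls are precisely the biquadratic cones if $k=\Cx$, and precisely the cones defined in degrees at most four if $k$ has odd characteristic.
\begin{proof}
When $\HH^1$ is pure, the coordinates $z$ in the proof of Proposition \ref{necessary} all have the same total degree, so the hull is a cone. Conversely, $\HH^1$ is pure of weight one in all the examples given by Theorem \ref{criterion}.
\end{proof}
\end{corollary}

\begin{remarks}
\begin{enumerate}
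\item The groups $G$ of Theorem \ref{criterion} are extensions of finite groups by unipotent groups, as is permitted in \cite{GM} and \cite{Pr1}. This cannot be avoided by using reductive groups. Those give only countably many hulls of representations with finite image, while quadratic cones already have moduli.

\item The weight restrictions also allow inhomogeneous equations such as $y^2+x^4$, where $x$ has weight one and $y$ has weight two. The varieties constructed here have no generators of weight two, and I do not know which of these singularities occur.

\item The only use made of the hypothesis $p\ne2$ is the existence of a point of order two on a supersingular elliptic curve.
\end{enumerate}
\end{remarks}

\end{document}
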